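\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{reglemma}{Regularity Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\title{The critical window for bi-cliques in complements of string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Tomon proved that among any $n$ curves in the plane with at most $(\frac14-\epsilon)\frac{n^2}{2}$ intersecting pairs, there are two subfamilies of size $\delta(\epsilon)n$ such that no curve of the first meets a curve of the second. We show that the best possible $\delta(\epsilon)$ is $(\frac23+o(1))\epsilon$ as $\epsilon\to0$. We also determine, up to a constant factor, the guaranteed size of the two subfamilies throughout the transition. At density exactly $\frac14$ it is $\Theta(\sqrt{n\log n})$.

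The bounds on the order of magnitude hold for all graphs with no induced weak-subdivision of $K_t$, with the threshold $\frac1{t-1}$ in place of $\frac14$. This proves a conjecture of Tomon.
\end{abstract}

\section{Introduction}

A \emph{curve} is a continuous image of $[0,1]$ in the plane. A graph is a \emph{string graph} if its vertices can be represented by curves so that two vertices are adjacent exactly when their curves meet. For a graph $G$, let $b(G)$ be the size of the largest \emph{bi-clique} in the complement of $G$, that is, the largest $k$ for which $G$ has two disjoint $k$-sets of vertices with no edge between them.

Following work of Fox and Pach \cite{FP10} and Matou\v{s}ek \cite{M14}, Lee \cite{L17} showed that a string graph with $e$ edges has a balanced separator of size $O(\sqrt e)$. Hence $b(G)$ is linear in the number of vertices if $G$ is a sufficiently sparse string graph. Pach and Tomon \cite{PT19} found that for $x$-monotone curves this persists up to edge density $\frac14$, and Tomon extended their result to all curves.

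\begin{theorem}[\cite{T19}]\label{thm:tomon}
For every $\epsilon>0$ there is $\delta>0$ such that $b(G)\ge\delta n$ for every string graph $G$ with $n\geq 2$ vertices and at most $(\frac14-\epsilon)\frac{n^2}2$ edges.
\end{theorem}

The constant $\frac14$ cannot be increased. Four cliques with arbitrary edges between them form an intersection graph of convex sets \cite{PT06}, and choosing these edges at random gives density $\frac14+\epsilon$ and $b(G)=O(\frac1\epsilon\log n)$, see \cite{PT19}. The proof of Theorem \ref{thm:tomon} applies the Regularity lemma with an accuracy depending on $\epsilon$, so it gives only a tower-type bound on $1/\delta$. We are not aware of any later improvement. Our main result determines the best $\delta$ asymptotically. Throughout, we write
$$\omega=\sqrt{\frac{\log n}{n}}.$$

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there is $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$ and $n\ge2$. Every string graph $G$ with $n$ vertices and at most $(\frac14-\epsilon)\frac{n^2}2$ edges satisfies
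$$b(G)\ge\left(\tfrac23-\gamma\right)\epsilon n.$$
If $\omega\le\epsilon_0\epsilon$, then some intersection graph $G$ of $n$ convex sets has at most $(\frac14-\epsilon)\frac{n^2}2$ edges and satisfies $b(G)\le(\frac23+\gamma)\epsilon n$.
\end{theorem}

We also describe how $b(G)$ drops from linear to logarithmic, and we do so in a more general setting. A \emph{weak-subdivision} of $K_t$ consists of $t$ \emph{branch-vertices} and internally disjoint paths of length at least $2$, one joining each pair of them. The only further edges permitted are those between inner vertices of two different paths that have a common endpoint. Let $\G_r$ be the class of graphs with no induced weak-subdivision of $K_{r+1}$. String graphs belong to $\G_4$ \cite{T19}. Indeed, curves representing a weak-subdivision of $K_5$ would contain a drawing of $K_5$ in which independent edges are disjoint, contrary to the Hanani--Tutte theorem. Tomon \cite{T19} conjectured that Theorem \ref{thm:tomon} holds in $\G_r$ with the threshold $\frac1r$ for every $r\ge2$. He proved this for $r=4$, and obtained linear bi-cliques up to density $\frac1{2r}$ in general.

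\begin{theorem}\label{thm:window}
Let $r\ge2$, let $n$ be sufficiently large in terms of $r$, and let $0\le\frac1r+x\le\frac34$. The minimum of $b(G)$ over all $G\in\G_r$ with $n$ vertices and at most $(\frac1r+x)\frac{n^2}2$ edges is
$$\begin{cases}
\Theta(|x|n)&\mbox{if }x\le-\omega,\\
\Theta(\sqrt{n\log n})&\mbox{if }|x|\le\omega,\\
\Theta(\frac1x\log n)&\mbox{if }x\ge\omega,
\end{cases}$$
where the implied constants depend only on $r$. For $r=4$, the same holds for the minimum over string graphs, and over intersection graphs of convex sets.
\end{theorem}

In particular, if $G\in\G_r$ has $n\ge2$ vertices and at most $(\frac1r-\epsilon)\frac{n^2}2$ edges, then $b(G)\ge c_r\epsilon n$ for some $c_r>0$ depending only on $r$. (For bounded $n$, this says only that $G$ is not complete.) So Tomon's conjecture is true, with the optimal order of dependence on $\epsilon$.

The lower bounds in both theorems come from one inequality. Let $D_r(G)$ be the least number of edges that have to be added or deleted to turn $G$ into a disjoint union of at most $r$ cliques.

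\begin{theorem}\label{thm:stability}
For every $r\ge2$ and $\gamma>0$ there are $c,\delta\in(0,1)$ such that the following holds. If $G\in\G_r$ has $n$ vertices and $m$ is an integer with $b(G)<m\le\delta n$, then
$$e(G)\ge\frac{n^2}{2r}+cD_r(G)-(1+\gamma)mn-\frac n2.$$
If $r=4$ and $G$ is a string graph, then $1+\gamma$ can be replaced by $\frac34+\gamma$.
\end{theorem}

This has the form of F\"uredi's stability version of Tur\'an's theorem \cite{F15}. The questions answered by Theorem \ref{thm:window} are analogous to those studied by Fox, Loh and Zhao \cite{FLZ15} for the Ramsey--Tur\'an problem.

We prove Theorem \ref{thm:stability} in Section \ref{sect:stability} and deduce Theorems \ref{thm:main} and \ref{thm:window} in Section \ref{sect:deduce}. Section \ref{sect:remarks} contains some remarks and open problems.

\subsection{Preliminaries and notation}

Logarithms are natural. We write $e(G)$ for the number of edges of $G$ and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$, and we put $d(A,B)=e(A,B)/(|A||B|)$. The set of neighbors of $v$ is $N(v)$, and $N(U)=\bigcup_{v\in U}N(v)$. A vertex counts as a non-neighbor of itself unless we say otherwise. A graph is \emph{$m$-joined} if $b(G)<m$. In an $m$-joined graph, if $|A|\ge m$, then fewer than $m$ vertices outside $A$ have no neighbor in $A$.

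We use the following theorem of Chudnovsky, Scott, Seymour and Spirkl.

\begin{theorem}[\cite{CSSS}]\label{thm:csss}
For every graph $H$ there is $\kappa>0$ such that every graph $G$ with $n\ge2$ vertices and no induced subdivision of $H$ has a vertex of degree at least $\kappa n$ or satisfies $b(G)\ge\kappa n$.
\end{theorem}

\section{Proof of Theorem \ref{thm:stability}}\label{sect:stability}

Fix $r\ge2$ and put $t=r+1$. Constants in the $O(\cdot)$ notation depend only on $r$. In a graph on $n$ vertices, a \emph{$\sigma$-core} is a sequence of disjoint sets $C_1,\dots,C_r$, each of size at least $(\frac1r-\sigma)n$, such that every vertex of $C_i$ has at most $\sigma n$ non-neighbors in $C_i$ and at most $\sigma n$ neighbors outside $C_i$.

Here is the plan. By deleting vertices, we may assume that all degrees are at most about $n/r$. In Sections \ref{sect:regularity}--\ref{sect:core} we find a core. This is the only use of the Regularity lemma, and its accuracy does not depend on $m/n$. In Section \ref{sect:clean} we adjust the core so that it misses only $O(m)$ vertices. In Section \ref{sect:count} we show that the edges between the parts outnumber the non-edges inside them, up to a small error. The term $mn$ in the theorem comes from the vertices outside the core, which we treat in Section \ref{sect:leftover}.

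\subsection{Regularity Lemma}\label{sect:regularity}

A pair $(A,B)$ of disjoint sets is \emph{$\lambda$-regular} if $|d(A',B')-d(A,B)|\le\lambda$ whenever $A'\subset A$ and $B'\subset B$ satisfy $|A'|\ge\lambda|A|$ and $|B'|\ge\lambda|B|$. The following form of Szemer\'edi's lemma \cite{Sz78} is obtained from the usual one by discarding the parts that lie in many irregular pairs.

\begin{reglemma}
For every $\lambda>0$ there is $M$ such that every graph on $n\ge M$ vertices has disjoint sets $V_1,\dots,V_k$ of equal size, where $1/\lambda\le k\le M$, which cover all but at most $\lambda n$ vertices, and each of which forms a $\lambda$-regular pair with all but at most $\lambda k$ of the others.
\end{reglemma}

We also need the standard induced embedding lemma, see \cite[Lemma 3.2]{AFKS}.

\begin{lemma}\label{lemma:induced}
For every $h$ and $\xi>0$ there is $\lambda>0$ such that a graph with $h$ pairwise $\lambda$-regular sets, all densities between which lie in $[\xi,1-\xi]$, contains every $h$-vertex graph as an induced subgraph.
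\end{lemma}

\subsection{Embedding}

The next lemma is a variant of the embedding lemma of \cite{T19}, and its proof follows the one given there.

\begin{lemma}\label{lemma:embedding}
For every $\xi\in(0,1)$ there are $\lambda,K>0$ such that no $m$-joined graph $G\in\G_r$ contains pairwise $\lambda$-regular sets $V_1,\dots,V_t$ of a common size $\ell\ge Km$ satisfying
$$\sum_{j\ne i}d(V_i,V_j)\le1-\xi\qquad\mbox{for }i=1,\dots,r.$$
\end{lemma}

\begin{proof}
Let $\kappa\le\frac12$ be given by Theorem \ref{thm:csss} for the graph obtained from $K_t$ by subdividing each edge once. Then every set $U\subset V(G)$ of size at least $m/\kappa$ contains a vertex with at least $\kappa|U|$ neighbors in $U$. Put $\theta=\frac12\min\{\kappa,\xi\}$, $\lambda=\theta^{t^2}/(2t)$ and $K=2/(\kappa\theta^{t^2})$, and suppose that $V_1,\dots,V_t$ exist. Note that $d(V_i,V_j)\le1-\xi$ for all $i\ne j$.

Starting from $U_i=V_i$, we perform at most $t^2$ steps, in each of which every $U_i$ keeps at least a $\theta$ fraction of its elements. So $|U_i|\ge\theta^{t^2}\ell$ at all times. Call $v\in U_i$ \emph{typical} if it has at most $(d(V_i,V_j)+\lambda)|U_j|$ neighbors in $U_j$ for every $j\ne i$. By regularity, at most $t\lambda\ell$ vertices of $U_i$ are not typical. Thus at least $|U_i|/2\ge m/\kappa$ of them are typical.

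First, for $i=1,\dots,t$ in turn, choose a typical $z_i\in U_i$ with at least $\theta|U_i|$ neighbors in $U_i$. Replace $U_i$ by $U_i\cap N(z_i)$, and remove $N(z_i)$ from the other sets.

Next, process the pairs $\{i,j\}\subset[t]$, beginning with all those that contain $t$. As $G$ is $m$-joined, there are adjacent typical vertices $s_{ij}\in U_i$ and $s_{ji}\in U_j$. Remove $N(s_{ji})$ from $U_i$, remove $N(s_{ij})$ from $U_j$, and remove both neighborhoods from $U_k$ for every $k\in[r]\setminus\{i,j\}$. Since $d(V_i,V_k)+d(V_j,V_k)\le1-\xi$ for such $k$, every set keeps a fraction of at least $\xi-2\lambda\ge\theta$.

The chosen vertices are distinct, each $z_is_{ij}s_{ji}z_j$ is a path, and the edges $s_{ij}s_{ji}$ are the only edges between chosen vertices in different sets $V_i$. So these vertices induce a weak-subdivision of $K_t$, a contradiction.
\end{proof}

\subsection{Finding a core}\label{sect:core}

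The next lemma will be applied to the reduced graph. We consider a tuple of minimum weight and exchange its elements one at a time, in the spirit of Lov\'asz's argument for partitioning a graph into parts of small degree \cite{Lo66}. Expectations are over a uniformly random element of $\Omega$.

\begin{lemma}\label{lemma:weighted}
For every $h\geq 2$ and $0<\eta\le\frac1r$ there is $\xi>0$ with the following property. Let $\Omega$ be a finite set, and let $w:\Omega^2\to[0,1]$ be symmetric, with $w(y,y)=1$ and $\E_z\,w(y,z)\le\frac{1+\xi}r$ for all $y$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There are $x_1,\dots,x_t\in\Omega$ with $\sum_{j\ne i}w(x_i,x_j)\le1-\xi$ for $i=1,\dots,r$.
\item[(b)] There are $x_1,\dots,x_h\in\Omega$ with $\xi\le w(x_i,x_j)\le1-\xi$ for all $i\ne j$.
\item[(c)] There are disjoint, possibly empty, sets $Z_1,\dots,Z_r\subset\Omega$ which cover at least $(1-\eta)|\Omega|$ elements and satisfy $\sum_i\sum_{z,z'\in Z_i}(1-w(z,z'))\le\eta|\Omega|^2$.
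\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta>0$ be sufficiently small in terms of $r,h,\eta$, and put $\xi=\theta^2$. Suppose that (a) and (b) fail. For a tuple $S=(y_1,\dots,y_k)$, with repetitions allowed, write $w(S)=\sum_{i<j}w(y_i,y_j)$ and $d_S(z)=\sum_iw(y_i,z)$. Let $\mu$ be the minimum weight of an $r$-tuple.

As (a) fails, every $t$-tuple has weight greater than $\mu+1-\xi$. So if $S$ is an $r$-tuple with $w(S)\le\mu+u$, where $u\geq 0$, then $d_S(z)\ge1-\xi-u$ for every $z$. Together with $\E\,d_S\le1+\xi$, this gives
\begin{equation}\label{eq:flat}
\E|d_S-1|\le3\xi+2u.
\end{equation}

Fix $S=(y_1,\dots,y_r)$ of weight $\mu$, and put $\rho_i=1-\sum_{j\ne i}w(y_i,y_j)$. Replacing $y_i$ by a random element cannot decrease the weight. Hence $1-\rho_i\le(r-1)\frac{1+\xi}r$, and so $\rho_i\ge\frac1r-\xi$.

By \eqref{eq:flat}, all but at most $3\theta|\Omega|$ elements $z$ satisfy $d_S(z)\le1+\theta$. Take such a $z$. As $(y_1,\dots,y_r,z)$ does not satisfy (a), there is $i$ with $w(y_i,z)>\rho_i-\xi$. Put $z$ in $Z_i$ for one such $i$. The tuple $S'$ obtained from $S$ by replacing $y_i$ with $z$ has weight
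$$w(S')=\mu+(d_S(z)-1)+(\rho_i-w(y_i,z))\le\mu+\theta+\xi.$$
Since also $w(S')\ge\mu$, we get $|w(y_i,z)-\rho_i|\le\theta$. Moreover, $w(z,\cdot)-w(y_i,\cdot)=d_{S'}-d_S$, so two applications of \eqref{eq:flat} give $\E|w(z,\cdot)-w(y_i,\cdot)|\le8\xi+2\theta\le3\theta$. These two estimates hold for every $z\in Z_i$, and therefore
\begin{equation}\label{eq:block}
\sum_{z'\in Z_i}|w(z,z')-\rho_i|\le4\theta|\Omega|\qquad\mbox{for every }z\in Z_i.
\end{equation}

Suppose that $|Z_i|\ge\frac\eta{2r}|\Omega|$ and $\rho_i\le1-\frac\eta2$. By \eqref{eq:block}, the weight of two independent random elements of $Z_i$ differs from $\rho_i$ by more than $\frac\eta4$ with probability at most $32r\theta/\eta^2<1/h^2$. So $h$ random elements of $Z_i$ satisfy (b) with positive probability, a contradiction.

Now replace each $Z_i$ of size less than $\frac\eta{2r}|\Omega|$ by the empty set. The remaining sets have $\rho_i>1-\frac\eta2$, and they cover at least $(1-3\theta-\frac\eta2)|\Omega|$ elements. By \eqref{eq:block}, the sum in (c) is at most $(\frac\eta2+4\theta)|\Omega|^2$. Hence (c) holds.
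\end{proof}

\begin{lemma}\label{lemma:core}
For every $0<\eta<1$ there is $0<\delta_0\le\eta$ such that the following holds. If $G\in\G_r$ has $n$ vertices and maximum degree at most $(\frac1r+\delta_0)n$, and $G$ is $m$-joined for some $m\le\delta_0n$, then $G$ has an $\eta$-core.
\end{lemma}

\begin{proof}
Put $\zeta=\eta/(2r+4)$. Take $\xi$ from Lemma \ref{lemma:weighted}, applied with $h=t+\binom t2$ and with $\zeta^2$ in place of $\eta$. Choose $\lambda$ sufficiently small in terms of $r,\zeta,\xi$, and then choose $\delta_0\le\zeta$ sufficiently small. As $n\ge1/\delta_0$, the Regularity lemma gives sets $V_1,\dots,V_k$, each of size at least $n/(2M)\ge m/(2M\delta_0)$.

On $\Omega=[k]$, let $w(y,z)=d(V_y,V_z)$ if $y\ne z$ and the pair is $\lambda$-regular, and let $w(y,z)=1$ otherwise. Then
$$\E_z\,w(y,z)\le\frac{1/r+\delta_0}{1-\lambda}+2\lambda\le\frac{1+\xi}r.$$
In (a) and (b) of Lemma \ref{lemma:weighted} all weights are less than $1$, so the corresponding sets are distinct and pairwise regular. Thus (a) contradicts Lemma \ref{lemma:embedding}, and (b) contradicts Lemma \ref{lemma:induced}. So (c) holds.

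Let $Y_i=\bigcup_{z\in Z_i}V_z$. These sets cover at least $(1-2\zeta^2)n$ vertices, and at most $(\zeta^2+2\lambda)n^2\le2\zeta^2n^2$ ordered pairs of non-adjacent vertices lie in a common $Y_i$. Let $C_i$ consist of the vertices of $Y_i$ with at most $\zeta n$ non-neighbors in $Y_i$. Then $\sum_i|C_i|\ge(1-4\zeta)n$. The degree condition gives $|C_i|\le(\frac1r+2\zeta)n$ for every $i$, and hence $|C_i|\ge(\frac1r-(2r+2)\zeta)n$. By the degree condition again, a vertex of $C_i$ has at most $(2r+4)\zeta n=\eta n$ neighbors outside $C_i$.
\end{proof}

\subsection{Cleaning the core}\label{sect:clean}

From here until the end of Section \ref{sect:leftover}, $\eta$ is sufficiently small in terms of $r$, and $G$ and $m$ are as in Lemma \ref{lemma:core}. We start with two facts that hold for any $\sigma$-core $C_1,\dots,C_r$ of $G$ with $m\le\sigma n$.

\begin{lemma}\label{lemma:link}
Let $I\subset[r]$, and for $i\in I$ let $U_i\subset C_i$ have size at least $(r^2+1)\sigma n$. Then there are distinct vertices $z_i,s_{ij}\in U_i$, for $i\in I$ and $j\in I\setminus\{i\}$, such that each $z_is_{ij}s_{ji}z_j$ is a path, and the edges $s_{ij}s_{ji}$ are the only edges between these vertices that join different sets $U_i$.
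\end{lemma}

\begin{proof}
Choose the vertices $z_i$ one by one, and then the edges $s_{ij}s_{ji}$ one by one. When choosing from $U_i$, exclude the neighbors of all previously chosen vertices outside $U_i$. Once $z_i$ is chosen, exclude its non-neighbors as well. This also excludes the vertices already chosen from $U_i$. Each of the at most $r^2$ chosen vertices excludes at most $\sigma n$ elements of $U_i$. So at least $\sigma n\ge m$ candidates remain, and the required edges exist.
\end{proof}

\begin{lemma}\label{lemma:attach}
Let $P$ be a set of vertices outside the core such that $N(P)$ meets every $C_i$. Suppose that either $|P|=1$, or $r=4$, $G$ is a string graph and $G[P]$ is connected. Then $|C_i\setminus N(P)|<3r^2\sigma n$ for some $i$.
\end{lemma}

\begin{proof}
A connected union of finitely many curves is a curve, so contracting $P$ in a string graph gives a string graph. In either case we may therefore regard $P$ as a single vertex $v$ of a graph in $\G_r$.

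Suppose that the conclusion fails, and pick $s_i\in N(P)\cap C_i$ for each $i$. Let $U_i$ be the set of vertices in $C_i\setminus N(P)$ that are adjacent to $s_i$ and to no $s_j$ with $j\ne i$. Then $|U_i|\ge(3r^2-r)\sigma n\ge(r^2+1)\sigma n$. The vertices given by Lemma \ref{lemma:link} with $I=[r]$, together with the paths $vs_iz_i$, induce a weak-subdivision of $K_t$ with branch-vertices $v,z_1,\dots,z_r$. This is a contradiction.
\end{proof}

From now on, put $\sigma=5r^2\eta$ and $\beta=16r^2\sigma m$. Thus $\beta$ is a small fraction of $m$.

\begin{lemma}\label{lemma:clean}
There is a $\sigma$-core $W_1,\dots,W_r$ such that $L=V(G)\setminus\bigcup_iW_i$ has size at most $r^2m$, and
\begin{enumerate}
\item[$(*)$] if $i\ne j$ and $Z\subset W_j$ has size at most $r\sigma n$, then at most $\beta$ vertices of $W_i$ have no neighbor in $W_j\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
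Let $C_1,\dots,C_r$ be an $\eta$-core, and let $V_i\supset C_i$ be the set of all vertices with at most $3r^2\eta n$ non-neighbors in $C_i$. By the degree condition, a vertex of $V_i$ has at most $(3r^2+2)\eta n$ neighbors outside $C_i$. In particular, the sets $V_i$ are disjoint, and so $|V_i\setminus C_i|\le r\eta n$. By Lemma \ref{lemma:attach}, each vertex outside $\bigcup_iV_i$ has no neighbor in some $C_i$, so there are at most $rm$ such vertices.

Next we remove the sets that expand poorly, in the standard way. Put $\alpha=n/(8rm)$. For $i\ne j$, let $E_{ij}\subset V_i$ be a largest set with $|E_{ij}|\le2m$ and $|N(E_{ij})\cap V_j|\le\alpha|E_{ij}|$. At least $|V_j|-\frac n{4r}\ge m$ vertices of $V_j$ have no neighbor in $E_{ij}$, so $|E_{ij}|<m$. Let $W_i=V_i\setminus\bigcup_{j\neq i}E_{ij}$. Then $|L|\le r^2m\le r^2\eta n$, and the estimates above show that $W_1,\dots,W_r$ is a $\sigma$-core.

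If $(*)$ fails, then, as $\beta<m$, there is $U\subset W_i$ with $\beta<|U|\le m$ and $N(U)\cap V_j\subset Z\cup L$. But then $|N(U)\cap V_j|\le2r\sigma n=\alpha\beta<\alpha|U|$, so $E_{ij}\cup U$ contradicts the choice of $E_{ij}$.
\end{proof}

\subsection{Counting the missing edges}\label{sect:count}

Fix the core given by Lemma \ref{lemma:clean}. The key observation is that the non-neighbors of a vertex in its own part are almost covered by the neighborhoods of any $r-1$ of its neighbors, one from each of the other parts.

\begin{lemma}\label{lemma:cover}
Let $v\in W_i$, and let $s_j\in N(v)\cap W_j$ for each $j\ne i$. Then at most $r\beta$ vertices of $W_i\setminus\{v\}$ are adjacent neither to $v$ nor to any $s_j$.
\end{lemma}

\begin{proof}
Suppose not. For $j\ne i$, let $Z_j$ be the set of vertices of $W_j$ adjacent to $v$ or to some $s_k$ with $k\ne i,j$. Then $|Z_j|\le r\sigma n$. By $(*)$, there is $u\in W_i\setminus\{v\}$ that is adjacent neither to $v$ nor to any $s_j$, and has a neighbor $s_j'\in W_j\setminus Z_j$ for every $j\ne i$. Let $q\in W_i$ be a common neighbor of $u$ and $v$.

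Let $U_j$ be the set of vertices of $W_j$ adjacent to both $s_j$ and $s_j'$, and to none of $u,v,q$ and the vertices $s_k,s_k'$ with $k\ne i,j$. Then $|U_j|\ge|W_j|-(2r+1)\sigma n\ge(r^2+1)\sigma n$. Apply Lemma \ref{lemma:link} with $I=[r]\setminus\{i\}$, and add the paths
$$uqv,\qquad vs_jz_j,\qquad us_j'z_j\qquad(j\in I).$$
We get a subdivision of $K_t$ with branch-vertices $u$, $v$ and $z_j$ for $j\in I$. By construction, no further edge contains a branch-vertex. Paths without a common endpoint have no edges between them: for $vs_jz_j$ and $us_k'z_k$ with $j\ne k$ this holds because $s_k'\notin Z_k$, and for all other pairs it follows from the choice of the sets $U_j$ and from Lemma \ref{lemma:link}. So we have an induced weak-subdivision of $K_t$, a contradiction.
\end{proof}

Let $X=\sum_{i<j}e(W_i,W_j)$, and let $F$ be the number of unordered non-adjacent pairs of distinct vertices lying in a common $W_i$. Applying Lemma \ref{lemma:cover} once for each vertex shows that $F$ is at most about $X$. To gain a constant factor, we apply it with two different neighbors in the same part.

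\begin{lemma}\label{lemma:count}
$F\le\left(1-\frac1{16r^2}\right)X+O(\sigma mn)$.
\end{lemma}

\begin{proof}
Fix $i$. For $j\ne i$, let $S_j$ consist of $m$ vertices of $W_j$ with the fewest neighbors in $W_i$, and let $a_j=\max_{s\in S_j}|N(s)\cap W_i|$. Put $a=\sum_{j\ne i}a_j$, and fix $k$ with $a_k\ge a/r$. We have $a_j\le e(W_i,W_j)/(|W_j|-m)$, and all parts have size $(\frac1r+O(\sigma))n$, so
\begin{equation}\label{eq:a}
|W_i|\,a\le(1+O(\sigma))\sum_{j\ne i}e(W_i,W_j).
\end{equation}

Let $W$ be the set of vertices of $W_i$ that have a neighbor in every $S_j$. Then $|W_i\setminus W|\le rm$, so at most $r\sigma mn$ non-adjacent pairs in $W_i$ are not contained in $W$. For $v\in W$, let $\nu(v)$ be the number of its non-neighbors in $W\setminus\{v\}$. Lemma \ref{lemma:cover}, applied with neighbors $s_j\in S_j$, gives $\nu(v)\le a+r\beta$.

Call $v\in W$ \emph{good} if it has neighbors $s\in S_k$ and $s'\in W_k$ such that $|N(s)\cap N(s')\cap W_i|\le a_k/2$. Let $g$ be the number of good vertices, and let $R$ be the set of the other vertices of $W$. For a good $v$, apply Lemma \ref{lemma:cover} once with $s_k=s$ and once with $s_k=s'$, using the same $s_j\in S_j$ for $j\ne k$. This gives $\nu(v)\le a-a_k/2+2r\beta$. Hence
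\begin{equation}\label{eq:many}
\sum_{v\in W}\nu(v)\le|W_i|\,a-\frac{ga_k}2+O(\beta n).
\end{equation}

Now let $s\in S_k$, and let $Z$ be the set of $s'\in W_k$ with $|N(s)\cap N(s')\cap W_i|>a_k/2$. There are at most $a_k\sigma n$ edges between $N(s)\cap W_i$ and $W_k$, so $|Z|\le2\sigma n$. A vertex of $N(s)\cap R$ has no neighbor in $W_k\setminus Z$, so $|N(s)\cap R|\le\beta$ by $(*)$. It follows from Lemma \ref{lemma:cover} that each $v\in R$ has at most $a-a_k+(r+1)\beta$ non-neighbors in $R\setminus\{v\}$. Counting the pairs that contain a good vertex separately, we obtain
\begin{equation}\label{eq:few}
\sum_{v\in W}\nu(v)\le|W_i|(a-a_k)+2ga+O(\beta n).
\end{equation}

Use \eqref{eq:many} if $g\ge|W_i|/(4r)$, and \eqref{eq:few} otherwise. In both cases
$$\sum_{v\in W}\nu(v)\le\left(1-\frac1{8r^2}\right)|W_i|\,a+O(\beta n).$$
Substituting \eqref{eq:a} and summing over $i$ gives $2F\le(1-\frac1{8r^2})(1+O(\sigma))\,2X+O(\sigma mn)$. As $\sigma$ is small, the lemma follows.
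\end{proof}

\subsection{The vertices outside the core}\label{sect:leftover}

Put $\tau=3$ if $r=4$ and $G$ is a string graph, and put $\tau=r$ otherwise.

\begin{lemma}\label{lemma:leftover}
$e(L,V(G)\setminus L)\ge(|L|-\tau m)\frac nr-O(\sigma mn)$.
\end{lemma}

\begin{proof}
We claim that $L$ contains at least $|L|-\tau m$ disjoint sets $P$ to which Lemma \ref{lemma:attach} applies, with respect to the core $W_1,\dots,W_r$. Each such set sends at least $(\frac1r-O(\sigma))n$ edges to the core, and $|L|\le r^2m$, so this suffices.

For each $i$, fewer than $m$ vertices of $L$ have no neighbor in $W_i$. If $\tau=r$, the claim follows by taking single vertices.

Suppose that $r=4$ and $G$ is a string graph. Let $S$ be the set of vertices of $L$ with neighbors in both $W_1$ and $W_2$, and let $T$ be the set of those with neighbors in both $W_3$ and $W_4$. Then $|L\setminus S|<2m$ and $|L\setminus T|<2m$. Let $Z\subset L$ meet every $S$--$T$ path in $G[L]$, including the paths with one vertex. Then $L\setminus Z$ splits into sets $A\subset L\setminus T$ and $B\subset L\setminus S$ with no edges between them. Both have size less than $2m$, and one has size less than $m$. Hence $|Z|>|L|-3m$. By Menger's theorem, $G[L]$ contains at least $|L|-3m$ disjoint $S$--$T$ paths, and their vertex sets are as required.
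\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}

Let $\eta$ be sufficiently small in terms of $r$ and $\gamma$, and take $\delta_0$ from Lemma \ref{lemma:core}. Write $\Phi(G)=e(G)-\frac{|V(G)|^2}{2r}$.

Suppose first that $m\le\delta_0n$ and that $G$ has maximum degree at most $(\frac1r+\delta_0)n$. By convexity and Lemmas \ref{lemma:count} and \ref{lemma:leftover},
\begin{align*}
e(G)&\ge\sum_i\binom{|W_i|}2-F+X+e(L,V(G)\setminus L)\\
&\ge\frac{(n-|L|)^2}{2r}-\frac n2+\frac X{16r^2}+(|L|-\tau m)\frac nr-O(\sigma mn)\\
&\ge\frac{n^2}{2r}-\frac n2+\frac X{16r^2}-\frac\tau rmn-O(\sigma mn).
\end{align*}
Also, $D_r(G)\le F+X+|L|n\le2X+O(mn)$. So for a sufficiently small $c_0=c_0(r,\gamma)>0$,
\begin{equation}\label{eq:bounded}
\Phi(G)\ge c_0D_r(G)-\left(\frac\tau r+\gamma\right)mn-\frac n2.
\end{equation}

For the general case, put $c=\min\{c_0,\delta_0/2\}$ and $\delta=\delta_0^2$. As $D_r(G)\le n^2/2$, we may assume that $\Phi(G)<\delta_0n^2/4$. As long as the current graph, of order $j$ say, has a vertex of degree greater than $(\frac1r+\delta_0)j$, delete such a vertex. This decreases $\Phi$ by more than $\delta_0j$. If the final graph $G'$ has $n'$ vertices, then
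$$-\frac{n'^2}{2r}\le\Phi(G')\le\Phi(G)-\frac{\delta_0}2(n^2-n'^2).$$
It follows that $n'^2\ge\delta_0n^2/2$, so $n'\ge\delta_0n$ and $m\le\delta_0n'$. Thus \eqref{eq:bounded} holds for $G'$. Finally,
$$\Phi(G)\ge\Phi(G')+\frac{\delta_0}2(n-n')n\qquad\mbox{and}\qquad D_r(G)\le D_r(G')+(n-n')n,$$
which gives the required inequality for $G$.\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:window}}\label{sect:deduce}

\subsection{Lower bounds}

In both proofs we put $m=b(G)+1$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, applied to the complement, every graph with $n$ vertices and at most $\frac34\cdot\frac{n^2}2$ edges satisfies
\begin{equation}\label{eq:kst}
b(G)=\Omega(\log n)
\end{equation}
for large $n$. In particular, $m=(1+o(1))b(G)$ as $n\to\infty$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Take $\delta$ from Theorem \ref{thm:stability}, applied with $r=4$ and $\gamma/2$. Let $n_0$ be sufficiently large in terms of $\gamma$, and let $\epsilon_0\le\min\{\delta/2,1/n_0\}$. If $n\le n_0$, then $b(G)\ge1\ge\epsilon n$, because $G$ is not complete. If $m>\delta n$, then $b(G)\ge m/2\ge\epsilon n$. Otherwise, Theorem \ref{thm:stability} and \eqref{eq:kst} give
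$$\epsilon n\le\left(\tfrac32+\gamma\right)m+1\le\tfrac32(1+\gamma)\,b(G),$$
and so $b(G)\ge(\frac23-\gamma)\epsilon n$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:window}]
Take $c$ and $\delta$ from Theorem \ref{thm:stability} with $\gamma=\frac12$. All three bounds are $O(n)$, so we may assume that $m\le\delta n$. Then
\begin{equation}\label{eq:x}
\frac{xn^2}2\ge cD_r(G)-2mn.
\end{equation}
If $x\le-\omega$, this gives $m\ge|x|n/4$, as required.

Let $x\ge-\omega$, and put $y=\max\{x,\omega\}$. We have to show that $b(G)=\Omega(\frac1y\log n)$. By \eqref{eq:kst}, we may assume that $y$ is smaller than a suitable constant depending on $r$. As $\frac1y\log n\le\omega n$, we may also assume that $m\le\omega n$. Then $D_r(G)\le3yn^2/c$ by \eqref{eq:x}.

Let $A$ be the largest clique in a disjoint union of at most $r$ cliques that is closest to $G$, and let $B=V(G)\setminus A$. Then $|A|\ge n/r$. Also, $\binom{|A|}2\le e(G)+D_r(G)\le(\frac14+O(y))n^2$, so $|B|\ge n/4$. Since $e(A,B)\le D_r(G)$, we have $d(A,B)\le p$, where $p=12ry/c$ lies in $[\omega,\frac18]$.

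At least $n/8$ vertices of $B$ have at most $2p|A|$ neighbors in $A$. Put $k=\lfloor\frac{\log n}{40p}\rfloor$, so that $k\le\omega n\le|A|/2$. A random $k$-subset of $A$ avoids the neighborhood of a given such vertex with probability at least $(1-4p)^k\ge e^{-8pk}\ge n^{-1/5}$. Hence some $k$-subset of $A$ has at least $n^{4/5}/8\ge k$ common non-neighbors in $B$. Therefore $b(G)\ge k=\Omega(\frac1y\log n)$.
\end{proof}

\subsection{Constructions}

A \emph{clique expansion} of a graph $H$ is obtained by replacing each vertex of $H$ with a clique, and adding any edges between cliques that correspond to adjacent vertices. Pach, Reed and Yuditsky \cite{PRY18} proved that every clique expansion of a planar graph is an intersection graph of convex sets in the plane, and hence a string graph. As in \cite{PT19}, we choose the edges between the cliques at random.

\begin{lemma}\label{lemma:random}
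Let $H$ be a graph, and prescribe the sizes of the cliques, with sum $n\ge3$. Let $0<p\le1$ and $a=\lceil\frac3p\log n\rceil$. Then some clique expansion of $H$ has at most $pn^2$ edges outside the cliques, and has an edge between any two $a$-sets taken from cliques that are adjacent in $H$.
\end{lemma}

\begin{proof}
Include each permitted edge independently with probability $p$. The first property fails with probability at most $\frac12$, and the second with probability at most $n^{2a}(1-p)^{a^2}\le n^{-a}<\frac12$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
We may assume that $\gamma\le\frac13$. Start with a plane $K_4$ on $v_1,\dots,v_4$. For $i=1,2,3$, place a vertex $u_i$ in the face not incident to $v_i$, and join it to the three vertices of that face. Replace each $u_i$ by a clique $L_i$ of size $\ell=\lfloor(\frac23+\frac\gamma2)\epsilon n\rfloor$, and split the remaining $n-3\ell$ vertices as equally as possible into cliques $V_1,\dots,V_4$ replacing $v_1,\dots,v_4$. Let $G$ be given by Lemma \ref{lemma:random} with $p=\omega$, so that $a=O(\omega n)$. Then $G$ is an intersection graph of convex sets. If $\epsilon_0$ is small enough, then
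$$\frac{2e(G)}{n^2}\le\frac14\left(1-\frac{3\ell}n\right)^2+\frac{3\ell^2}{n^2}+2\omega\le\frac14-\epsilon-\frac34\gamma\epsilon+O(\epsilon^2+\omega)\le\frac14-\epsilon.$$

Suppose that $A$ and $B$ are disjoint sets of size $\ell+7a$ with no edges between them. Say that a set is \emph{heavy} in one of the seven cliques if it contains at least $a$ of its vertices. A clique in which $A$ is heavy and a clique in which $B$ is heavy must be distinct and non-adjacent. If $A$ is heavy in $V_i$, then $B$ can be heavy only in $L_i$ (and nowhere if $i=4$), which makes $B$ too small. So neither set is heavy in any $V_i$. Then each of them is heavy in at least two of $L_1,L_2,L_3$, which is impossible. Hence $b(G)<\ell+7a\le(\frac23+\gamma)\epsilon n$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:window}]
Take $\ell$ isolated vertices and $r$ cliques of almost equal size on the other $n-\ell$ vertices, and add edges between these cliques by Lemma \ref{lemma:random}. The resulting graph $G$ lies in $\G_r$, because the branch-vertices of a weak-subdivision are pairwise non-adjacent and not isolated. For $r=4$ it is an intersection graph of convex sets. Any set of $\ell+ra$ vertices contains $a$ vertices of one of the $r$ cliques, so
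$$b(G)<\ell+ra\qquad\mbox{and}\qquad\frac{2e(G)}{n^2}\le\frac1r-\frac\ell{rn}+2p.$$
If $x\ge\omega$, take $\ell=0$ and $p=x/2$. If $x<\omega$, take $p=\omega$ and $\ell=\lceil r(|x|+2\omega)n\rceil$, or use the edgeless graph if this value exceeds $n$. In each case $G$ has at most $(\frac1r+x)\frac{n^2}2$ edges, and $b(G)$ has the required order.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

The proof of Theorem \ref{thm:main} also shows that for every fixed $r$, a graph in $\G_r$ with at most $(\frac1r-\epsilon)\frac{n^2}2$ edges has $b(G)\ge(\frac12-o(1))\epsilon n$ as $\epsilon\to0$. We have not determined the best constant for general $r$, nor the constants in the last two cases of Theorem \ref{thm:window}. Our values of $\epsilon_0$ and $c_r$ come from the Regularity lemma, and it would be interesting to obtain reasonable ones.

The Hanani--Tutte theorem remains true on the projective plane \cite{PSS09} and on the torus \cite{FPS20}, where the largest embeddable complete graphs are $K_6$ and $K_7$. So intersection graphs of curves on these surfaces lie in $\G_6$ and $\G_7$, respectively. Conversely, a clique expansion of an embedded graph can be represented by curves on the same surface, using one parallel copy of an edge for each edge between the corresponding cliques. Hence Theorem \ref{thm:window} holds for curves on these two surfaces, with thresholds $\frac16$ and $\frac17$.

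Finally, Brada\v{c}, Liu, Wu and Xu \cite{BLWX} proposed a strengthening of Theorem \ref{thm:tomon} in another direction, in which the edge density of the complement is replaced by a clique density. Our results do not address that conjecture.

\end{document}
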